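\documentclass[twoside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bn}{\overline{\mathfrak{n}}}
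\newcommand{\bp}{\overline{\mathfrak{p}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Bc}{\mathrm{B}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\DB}[2]{\{\!\!\{#1,#2\}\!\!\}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}

\title{Pre-Calabi--Yau structures and deformations of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that pre-Calabi--Yau structures arise as semi-classical limits of deformations of symmetric powers. We first quantise every pre-Calabi--Yau structure on a finite differential graded quiver. We then prove a noncommutative formality theorem for categories with a full exceptional collection: the Hochschild complex of the $n$th symmetric power receives an $\infty$-morphism from the Schouten algebra of necklaces, which is a quasi-isomorphism in weights at most $n$. This determines the deformation theory of the derived categories of Hilbert schemes of points on rational surfaces. It does not depend on $n\geqslant 3$ and, for surfaces without vector fields, it is the moduli problem of formal pre-Calabi--Yau structures on the surface.
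\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\paragraph*{\bf Deformation quantisation}
The commutator of a deformation of a commutative product starts with a Poisson bracket. M.~Kontsevich \cite{Kon03} turned this remark into an equivalence: formal Poisson structures on a manifold classify the deformations of its algebra of functions. Both the existence of quantisations and their classification follow from one statement, the \emph{formality theorem}, which identifies the dg Lie algebras of polyvector fields and of Hochschild cochains up to homotopy.

\medskip

\paragraph*{\bf Noncommutative Poisson geometry}
On an associative algebra $A$, the role of Poisson brackets is played by the \emph{double Poisson brackets} $\DB{-}{-}\colon A\otimes A\to A\otimes A$ of M.~Van den Bergh \cite{VdB08}. On the derived level, it is played by the \emph{pre-Calabi--Yau structures} of M.~Kontsevich, A.~Takeda, and Y.~Vlassopoulos \cite{KTV21}, which are Maurer--Cartan elements in a Lie algebra of necklaces. J.~Leray and B.~Vallette \cite{LV22} identified the curved version of this Lie algebra with the one that controls curved homotopy double Poisson gebras. So the two available definitions of a derived noncommutative Poisson structure agree. But what do these structures deform?

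\medskip

For double Poisson brackets, this question was asked by D.~Calaque in 2010; see \cite{Saf25} for its history. After earlier work by T.~Schedler \cite{Sch09} and V.~Ginzburg--T.~Schedler \cite{GS10}, N.~Safonkin \cite{Saf25} defined double star-products as deformations of an algebra made up of tensor powers of $A$, permutations, and trace functions. He proved a formality theorem for them when $A$ is a free algebra, by lifting Kontsevich's formula. For derived structures, one can go to the stack of representations of a fixed dimension with W.-K.~Yeung \cite{Yeu18} and quantise it with J.P.~Pridham \cite{Pri17}. In both approaches, the deformed object is the algebra of functions on representation spaces.

\medskip

\paragraph*{\bf Symmetric powers}
The present paper gives an answer in terms of the algebra itself. The \emph{$n$th symmetric power} of $A$ is the crossed product $\Sym^nA=A^{\otimes n}\rtimes\Sy_n$. A double bracket suggests deforming the commutation rule between two tensor factors into
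\[
\big[a^{(i)},b^{(j)}\big]=\hbar\,\DB{a}{b}^{(ij)}\cdot(ij)+O(\hbar^2)\ .
\]
Relations of this shape define the symplectic reflection algebras of wreath products \cite{EG02,GG05}. Related deformations of symmetric powers appear in Floer theory \cite{HTY22} and, for surfaces with an anticanonical section, in the work of T.~Nevins--J.T.~Stafford \cite{NS07}, N.~Hitchin \cite{Hit12}, C.~Li \cite{Li17}, and E.~Rains \cite{Rai20} on Hilbert schemes and their noncommutative analogues. Each of these constructions uses the specific geometry at hand. P.~Belmans, L.~Fu, and A.~Krug \cite{BFK23} computed the Hochschild cohomology of symmetric powers of varieties as a graded vector space, which gives the first order deformations. To go further, one needs its homotopy Lie algebra structure.

\medskip

\begin{center}
\begin{tabular}{|c|c|}
\hline
\rule{0pt}{12pt}{\sc Commutative Geometry} & {\sc Noncommutative Geometry}\\
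\hline
\rule{0pt}{11pt}polyvector fields & necklaces\\
\hline
\rule{0pt}{11pt}Poisson structures & pre-Calabi--Yau structures\\
\hline
\rule{0pt}{11pt}star-products & \emph{deformations of symmetric powers}\\
\hline
\end{tabular}
\end{center}

\medskip

\paragraph*{\bf Present achievements}
Let $C$ be the path category of a finite dg quiver. We denote by $\n$ its necklace Lie algebra, whose elements of weight $k$ are the noncommutative $k$-vector fields. Our first result (Theorem~\ref{thm:quant}) quantises \emph{every} pre-Calabi--Yau structure on $C$. The deformed object is a dg category made up of the tensor powers of $C$, of its opposite, and of trace functions. This extends the existence part of \cite{Saf25} from double brackets on free algebras to derived structures.

When the quiver has no oriented cycle, there are no trace functions, and the category is left with the symmetric powers of $C$. Such quivers present all the dg categories with a full exceptional collection. In this case, the quantisation also detects all the Hochschild cohomology. Let $\bn$ be the complement in $\n$ of the unit cochain.

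\begin{thmintro}[Theorem~\ref{thm:main}]
Let $C$ be a finite dg quiver without oriented cycles. For any $n\geqslant1$, there is an explicit $\infty$-morphism of dg Lie algebras
\[
\Psi^n\ \colon\ \Sym(\bn)\rightsquigarrow \CH^\bullet(\Sym^nC)\ ,
\]
whose linear part restricts to a quasi-isomorphism on the elements of weight at most $n$.
\end{thmintro}

Thus any pre-Calabi--Yau structure deforms all the symmetric powers at once, in the direction given by its bivector (Corollary~\ref{cor:exist}). There is a converse under a vanishing condition satisfied by varieties of dimension at least two: for $n\geqslant3$, a first order pre-Calabi--Yau structure is integrable if and only if the associated deformation of $\Sym^nC$ is (Theorem~\ref{thm:class}). When moreover $\HH^1(C)=0$, we get the following noncommutative form of Kontsevich's classification, for any $n\geqslant2$:

\medskip
\begin{center}
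\fbox{formal pre-Calabi--Yau structures on $C$ $\ \cong\ $ deformations of $\Sym^nC$}\ .
\end{center}
\medskip

This applies to all rational surfaces $S$, whose symmetric powers are the derived categories of the Hilbert schemes $\Hilb^nS$. We describe their deformation functors completely and show that they do not depend on $n\geqslant3$ (Theorem~\ref{thm:hilb}). By localisation, we obtain flat deformations of the algebras $\cO(U)^{\otimes n}\rtimes\Sy_n$ for affine open subsets $U\subset S$ (Corollary~\ref{cor:affine}).

\medskip

\paragraph*{\bf Method and scope}
We apply Kontsevich's formula to generic matrices whose size is a complex parameter. This idea is the one of \cite{Saf25}, and the stable invariant theory behind it is used for representation homology in \cite{BR16}. Two further steps are needed. The first one is the passage to the quotient by the general linear group, which is where the operations with empty groups of inputs enter. The second one is a count of the edges of Kontsevich's graphs, which shows that the resulting map to the Hochschild complex of $\Sym^nC$ is triangular.

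We do not prove that trace functions can be removed for quivers with oriented cycles, and we do not treat smooth proper categories without an exceptional collection. Both problems are left open.

\medskip

\paragraph*{\bf Layout}
Section~\ref{sec:neck} describes pre-Calabi--Yau structures on dg quivers in terms of generic matrices, and Section~\ref{sec:quant} quantises them. Section~\ref{sec:sym} states the formality theorem for symmetric powers and derives the classification. Section~\ref{sec:hilb} contains the geometric applications. The computation which proves the formality theorem is carried out in Appendix~\ref{app}.

\medskip

\paragraph*{\bf Conventions}
The ground field is $\C$, degrees are cohomological, and the Koszul sign rule is in force. We do not shift polyvector fields or Hochschild cochains. So Lie brackets have degree $-1$ and Maurer--Cartan elements have degree $2$. An $\infty$-morphism is an $\mathrm{L}_\infty$-morphism. For a dg Lie algebra $\mathfrak g$, we write $\Def(\mathfrak g)$ for the functor of Maurer--Cartan elements modulo gauge on local Artinian $\C$-algebras. An $\infty$-morphism which is bijective on $H^1$, $H^2$, and $H^3$ induces an isomorphism on these functors \cite{Man22}.

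The Hochschild complex $\CH^\bullet(\cC)$ of a dg category is the product over all the arities $m\geqslant0$. A \emph{deformation} of $\cC$ is a Maurer--Cartan element in it, that is a curved $\mathrm{A}_\infty$-deformation, and we write $\Def(\cC)$ for $\Def(\CH^\bullet(\cC))$. Up to quasi-isomorphism, this dg Lie algebra is invariant under Morita equivalences and functorial for localisations \cite{Kel03}.

\section{Pre-Calabi--Yau structures on dg quivers}\label{sec:neck}

In this section, we define the necklace Lie algebra as a Lie algebra of invariant polyvector fields in a tensor category. With this definition, all the signs come from the symmetric monoidal structure. We then compare it with the one of \cite{KTV21,LV22}.

\subsection{Generic matrices}

\begin{definition}[Finite dg quiver]
A \emph{finite dg quiver} is a graded quiver with finitely many arrows and a finite set $I$ of vertices, together with a differential $d$ on its path category $C$. It is \emph{directed} when it has no oriented cycle.
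\end{definition}

Let us fix $N=(N_v)\in\C^I$. The objects of the \emph{oriented Brauer category} are the words in symbols $V_v$ and $V_v^*$, for $v\in I$. Its morphism spaces have for bases the $I$-coloured oriented Brauer diagrams, and a closed loop of colour $v$ is evaluated to $N_v$; see \cite[Section~10]{Del07}. We denote by $\cD$ the symmetric monoidal category obtained by adding direct summands, shifts, and arbitrary direct sums. The \emph{invariants} of an object $M$ are $M^\inv:=\Hom_\cD(\one,M)$.

For any arrow $\alpha\colon v\to w$ and any vertex $v$, we consider the following \emph{letters}:
\[
\begin{array}{llll}
x_\alpha\colon v\to w &\text{of degree } |\alpha|\ ,\qquad & \xi_\alpha\colon w\to v&\text{of degree } 1-|\alpha|\ ,\\
c_v\colon v\to v &\text{of degree } 1\ , & t_v\colon v\to v&\text{of degree } 0\ .
\end{array}
\]
The letters $\xi_\alpha$ and $t_v$ are called \emph{legs}, and the \emph{weight} of an expression is its number of legs. A \emph{necklace} is a non-empty closed path of letters, up to rotation with Koszul signs.

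The \emph{object of entries} of a letter $y\colon v\to w$ is $V_v\otimes V_w^*$, placed in degree $|y|$. We consider the free graded commutative algebras of $\cD$ on the entries of the indicated letters:
\[
\cO:=\Sym(x)\ \subset\ \cA:=\Sym(x,c)\ \subset\ \cT:=\Sym(x,c,\xi,t)\ .
\]
Each letter $y\colon v\to w$ defines a generic matrix $V_v\to\cT\otimes V_w$. Paths are evaluated by matrix products and necklaces by traces. The entries of $\xi_\alpha$ and $t_v$ are dual to those of $x_\alpha$ and $c_v$, up to a shift. Hence $\cT$ is the algebra of polyvector fields of $\cA$, and it carries the Schouten bracket.

\begin{lemma}\label{lem:inv}
Let $\cS$ be the free graded commutative algebra on the entries of a set of letters. The algebra $\cS^\inv$ is the free graded commutative algebra on the space of necklaces in these letters, and
\[
\Hom_\cD\Big(\bigotimes_{i=1}^nV_{v_i},\ \cS\otimes\bigotimes_{i=1}^nV_{w_i}\Big)\cong
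\cS^\inv\otimes\bigoplus_{\sigma\in\Sy_n}\bigotimes_{i=1}^n\mathrm{Paths}\big(v_i,w_{\sigma(i)}\big)\ .
\]
\end{lemma}

\begin{proof}
Let us first replace $\cS$ by the $j$th tensor power of the entries. A Brauer diagram is then a way of arranging $j$ numbered letters along $n$ open strands and along some closed strands, each closed strand carrying at least one letter. The open strands give paths and a permutation, and the closed ones give necklaces. Taking coinvariants under $\Sy_j$ forgets the numbering.
\end{proof}

\subsection{The necklace Lie algebra}
The formulas
\[
\delta(x_\alpha):=d(x_\alpha)+[c,x_\alpha]\qquad\text{and}\qquad\delta(c_v):=c_v^2\ ,\qquad\text{where } c=\textstyle\sum_vc_v\ ,
\]
define a square-zero derivation of $\cA$. It is the Chevalley--Eilenberg differential for the action of $\bigoplus_v\mathfrak{gl}(V_v)$ on $(\cO,d)$ by conjugation. We view it as a Maurer--Cartan element $\delta\in\cT^\inv$ of weight $1$.

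\begin{definition}[Necklace Lie algebras]
The \emph{multi-necklace algebra} is $\p:=\Sym(x,\xi,t)^\inv\subset\cT^\inv$. The \emph{necklace Lie algebra} $\n\subset\p$ is the span of the necklaces of positive weight in the letters $x,\xi,t$. Their components of weight $k$ are denoted by $\p_k$ and $\n_k$.
\end{definition}

\begin{lemma}
Both $\n$ and $\p$ are dg Lie subalgebras of $(\cT^\inv,[\delta,-])$, and $\n$ does not depend on $N$.
\end{lemma}

\begin{proof}
The bracket of two necklaces is the signed sum of the necklaces obtained by removing a letter from the first one, removing the dual letter from the second one, and splicing what remains. Weights $k,l\geqslant1$ produce the weight $k+l-1\geqslant1$, so no empty loop appears in $\n$. The bracket creates no letter $c$. The derivation $[\delta,-]$ sends each letter $y\in\{x,\xi,t\}$ to $[c,y]$ plus a combination of paths without $c$, since the conjugation action on $\cA$ induces the conjugation action on the legs. The commutators with $c$ cancel under the trace.
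\end{proof}

\begin{definition}[Pre-Calabi--Yau structure]\label{def:pcy}
A \emph{pre-Calabi--Yau structure} on $C$ is a sequence of elements $\pi_k\in\n_k$ of degree $2$, for $k\geqslant2$, such that
\[
[\delta,\pi_k]+\tfrac12\sum_{i+j=k+1}[\pi_i,\pi_j]=0\ .
\]
A \emph{formal pre-Calabi--Yau structure} is a Maurer--Cartan element of $\n$ with coefficients in the maximal ideal of a local Artinian algebra or of $\C[[\hbar]]$.
\end{definition}

Any pre-Calabi--Yau structure gives the formal one $\pi_\hbar:=\sum_{k\geqslant2}\hbar^{k-1}\pi_k$. A general formal structure also has a component of weight $1$, which deforms $C$ itself. This model of the necklace Lie algebra for quasi-free categories is the one of \cite{Yeu18}. A double Poisson bracket on a path algebra is a structure made up of one element $\pi_2$ without the letter $t$.

\subsection{Exceptional collections}\label{subsec:exc}
A pretriangulated dg category with a full exceptional collection is equivalent to $\Perf(A)$, for a strictly unital $\mathrm{A}_\infty$-category $A$ of the following form \cite{BK90}: its set $I$ of objects is finite and ordered, its morphism spaces are finite dimensional, $A(v,v)=\C$, and $A(v,w)=0$ for $v>w$. The cobar construction of the dual of $A$ is a directed finite dg quiver $C$. It is the endomorphism category of the dual exceptional collection, so $\Perf(C)\simeq\Perf(A)$.

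The letters $c,x$ form a basis of the dual of the suspension of $A$, the letters $t,\xi$ form a basis of $A$, and $\delta$ is the $\mathrm{A}_\infty$-structure. A necklace of degree $2$ with $k$ legs and $m$ other letters is an operation $A^{\otimes m}\to A^{\otimes k}$ of cohomological degree $2-m$. So the series of necklaces of positive weight in all four kinds of letters form the Lie algebra of pre-Calabi--Yau structures of dimension $2$ on $A$ of \cite{KTV21}. It is the version with several objects of the necklace Lie algebra of \cite[Section~2.3]{LV22}.

The subalgebra $\n$ is made up of the cochains which vanish as soon as one input is a unit. In weight $k$, the inputs form $k$ bar complexes, and each of them can be replaced by its normalised version. Therefore this inclusion is a quasi-isomorphism in each weight, and Definition~\ref{def:pcy} agrees with the usual one up to gauge equivalence.

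\section{Quantisation}\label{sec:quant}

We now quantise the pre-Calabi--Yau structures on an arbitrary finite dg quiver. We first define the category to be deformed and recall the properties of Kontsevich's formula that we need.

\subsection{The Brauer category of a dg quiver}

\begin{definition}[Brauer category]
The \emph{Brauer category} $\cB$ of $C$ is the dg category whose objects are the words in the $V_v$ and $V_v^*$, with morphisms
\[
\cB(M,M'):=\Hom_\cD(M,\cO\otimes M')
\]
and with the differential induced by $d$. Its full subcategory on the objects $V_{v_1}\otimes\cdots\otimes V_{v_n}$ is denoted by $\cB_n$.
\end{definition}

Let $C_\natural$ be the complex spanned by the necklaces in the letters $x$. When $d$ has no constant term, Lemma~\ref{lem:inv} gives an isomorphism of dg categories
\begin{equation}\label{eq:Bn}
\cB_n\cong\Sym(C_\natural)\otimes\big(C^{\otimes n}\rtimes\Sy_n\big)\ .
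\end{equation}
When $N\in\mathbb{N}^I$, there is a tensor functor from $\cD$ to the representations of $\prod_v\mathrm{GL}_{N_v}$. It sends $\cO$ to the algebra of functions on the dg scheme of $N$-dimensional representations of $C$, and $\cB$ to equivariant dg modules over it.

\subsection{Kontsevich's formula}
A \emph{Kontsevich graph} $\Gamma$ has $r\geqslant1$ aerial vertices and $m\geqslant0$ terrestrial vertices. Its edges are directed, they start at aerial vertices, and none of them is a loop. Given polyvector fields $P_1,\dots,P_r$, one places them at the aerial vertices and one places $m$ functions at the terrestrial ones. Each edge removes a leg at its source and differentiates its target with respect to the dual coordinate, and all the legs have to be used. This defines an $m$-differential operator $U_\Gamma(P_1,\dots,P_r)$.

\begin{theorem}[{\cite[Sections~6 and~7.3]{Kon03}, \cite[Appendix]{CF07}}]\label{thm:K}
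There are real weights $w_\Gamma$ such that the maps $U_r:=\sum_\Gamma w_\Gamma U_\Gamma$ form an $\infty$-morphism from polyvector fields to polydifferential operators, on any finite dimensional graded vector space. The map $U_1$ is the Hochschild--Kostant--Rosenberg map. Any graph with $w_\Gamma\neq0$ has the following properties.
\begin{enumerate}
\item[(K1)] It has $2r+m-2$ edges.
\item[(K2)] Each terrestrial vertex receives at least one edge.
\item[(K3)] If $r\geqslant2$, each aerial vertex with exactly one outgoing edge receives at least two edges.
\end{enumerate}
\end{theorem}

Properties (K1) and (K2) hold for dimension reasons. Property (K3) is the vanishing of integrals by which Kontsevich proves that $U_r$ kills linear vector fields for $r\geqslant2$. The relations of an $\infty$-morphism are consequences of quadratic identities between the weights, one for each graph; see also \cite{Dol11}. The operators $U_\Gamma$ only use a duality between coordinates and legs. Therefore Theorem~\ref{thm:K} holds for the algebra $\cA$ of $\cD$, and gives an $\infty$-morphism
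\[
U\ \colon\ \cT^\inv\rightsquigarrow\bigoplus_{m\geqslant0}\Hom_\cD\big(\cA^{\otimes m},\cA\big)\ .
\]

\subsection{The quantisation theorem}

\begin{theorem}\label{thm:quant}
For any finite dg quiver $C$, there is an $\infty$-morphism
\[
\Psi\ \colon\ \p\rightsquigarrow\CH^\bullet(\cB)\ ,
\]
whose coefficients are polynomial in $N$. For $P\in\p_k$, the cochain $\Psi_1(P)$ has arity at most $k$, and its component of arity $k$ is $U_1(P)$ applied to the entries of matrices.
\end{theorem}

\begin{proof}
\emph{Step 1: twisting by $\delta$.} A graph with $r\geqslant2$ aerial vertices all labelled by $\delta$ has $r$ edges, so it cannot satisfy (K3). Hence $U$ sends the Maurer--Cartan element $\delta$ to the derivation $\delta$, and the maps
\begin{equation}\label{eq:twist}
U^\delta_p(P_1,\dots,P_p):=\sum_{q\geqslant0}\frac1{q!}\,U_{q+p}(\delta,\dots,\delta,P_1,\dots,P_p)
\end{equation}
form an $\infty$-morphism from $(\cT^\inv,[\delta,-])$ to the Hochschild cochains of the dg algebra $(\cA,\delta)$. If $P_i$ has weight $k_i$, the $q$th term has arity $k_1+\cdots+k_p-2p+2-q$ by (K1). So the sum is finite.

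\smallskip
\emph{Step 2: the letter $c$ disappears from the coefficients.} Let $P_1,\dots,P_p\in\p$ and let $\varphi:=U_p^\delta(P_1,\dots,P_p)$. In a graph which contributes to $\varphi$, the letter $c$ can only sit at a vertex labelled by $\delta$, in one of the terms $[c,x]$ or $c^2$. These terms are quadratic, and the vertex is differentiated at least twice by (K3). So the coefficients of the polydifferential operator $\varphi$ lie in $\cO$. By (K2), it differentiates each of its arguments.

\smallskip
\emph{Step 3: matrix coefficients.} Let $\cM$ be the graded category with the same objects as $\cB$ and with morphisms $\Hom_\cD(M,\cA\otimes M')$. A morphism $\varphi\colon\cA^{\otimes m}\to\cA$ defines a Hochschild cochain of $\cM$: one composes $m$ morphisms while keeping their $m$ factors $\cA$ apart, and then one applies $\varphi$. This assignment commutes with the insertion of cochains and sends the product of $\cA$ to the composition of $\cM$. So it is a morphism of dg Lie algebras to $\CH^\bullet(\cM,\delta)$.

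\smallskip
\emph{Step 4: twisting the objects.} We define $\gamma_M\in\cM(M,M)$ to be $-c_v$ for $M=V_v$, the transpose of $c_v$ for $M=V_v^*$, and the sum of these elements over the tensor factors for a general word. It commutes with Brauer diagrams and satisfies $\delta\gamma+\gamma^2=0$. For a cochain $\varphi$ of bounded arity, we set
\[
\varphi^\gamma(a_1,\dots,a_m):=\sum\varphi(\gamma,\dots,\gamma,a_1,\gamma,\dots,\gamma,a_m,\gamma,\dots,\gamma)\ ,
\]
where the sum runs over all the insertions of $\gamma$, and where all the arguments are suspended. This is the usual extension of cochains to twisted complexes \cite{Low08}. It commutes with insertions, since both $(\varphi\circ\psi)^\gamma$ and $\varphi^\gamma\circ\psi^\gamma$ are the sum over all the ways of placing copies of $\gamma$ in $\varphi$ and in $\psi$. It sends the structure of $(\cM,\delta)$ to that of the dg category $\cM^\gamma:=(\cM,\delta+[\gamma,-])$. We have thus built an $\infty$-morphism $\p\rightsquigarrow\CH^\bullet(\cM^\gamma)$.

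\smallskip
\emph{Step 5: restriction to $\cB$.} The differential of $\cM^\gamma$ is a derivation for the composition and for the tensor product. It kills the Brauer diagrams and sends $x_\alpha$ to $d(x_\alpha)+[c,x_\alpha]-[c,x_\alpha]=d(x_\alpha)$. These morphisms generate $\cB$, which is therefore a dg subcategory of $\cM^\gamma$. The cochains of $\cM^\gamma$ that send morphisms of $\cB$ to morphisms of $\cB$ form a dg Lie subalgebra, and restriction maps it to $\CH^\bullet(\cB)$.

It remains to see that $\varphi^\gamma$ belongs to this subalgebra, for $\varphi$ as in Step~2. The coefficients of $\varphi$ and the arguments $a_i$ do not contain $c$. Each argument $\gamma$ is linear in $c$ and gets differentiated. So the output does not contain $c$, and we can set
\[
\Psi_p(P_1,\dots,P_p):=U^\delta_p(P_1,\dots,P_p)^\gamma\big|_\cB\ .
\]
The parameters $N_v$ only enter through closed loops. Finally, for $p=1$, both the terms with $q\geqslant1$ in \eqref{eq:twist} and the insertions of $\gamma$ lower the arity.
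\end{proof}

\begin{corollary}[Quantisation]\label{cor:quant}
Any pre-Calabi--Yau structure $\pi$ on a finite dg quiver gives a deformation $\sum_{p\geqslant1}\frac1{p!}\Psi_p(\pi_\hbar,\dots,\pi_\hbar)$ of the Brauer category over $\C[[\hbar]]$. To first order, the composition is deformed by half of the bracket defined by $\pi_2$.
\end{corollary}

\begin{proof}
An $\infty$-morphism preserves the Maurer--Cartan elements with coefficients in $\hbar\,\C[[\hbar]]$. The term of order $\hbar$ is $\Psi_1(\pi_2)$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item Every step of the proof commutes with tensor functors. So this one deformation specialises to quantisations of the representation stacks of $C$ in all the dimensions $N\in\mathbb{N}^I$.
\item For a double Poisson bracket on a free algebra concentrated in degree $0$, the deformation is an associative one, for degree reasons. This is the situation of \cite{Saf25}.
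\item A given graph lowers the number of letters by a bounded amount, so the construction extends to the completions with respect to this number. It thus applies to any finite dimensional pre-Calabi--Yau algebra in the sense of \cite{LV22}, with one vertex and with loops dual to a basis.
\end{enumerate}
\end{remark}

\section{Symmetric powers}\label{sec:sym}

From now on, the finite dg quiver $C$ is directed. We state the formality theorem for its symmetric powers and use it to classify their deformations.

\subsection{The formality theorem}

\begin{definition}[Symmetric power]
The \emph{$n$th symmetric power} of $C$ is the dg category $\Sym^nC:=C^{\otimes n}\rtimes\Sy_n$. Its perfect modules form the symmetric power of $\Perf(C)$ in the sense of \cite{GK14}.
\end{definition}

Since the characteristic is $0$, restriction induces an isomorphism \cite{Ste95}
\begin{equation}\label{eq:sectors}
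\HH^\bullet(\Sym^nC)\cong\Big(\bigoplus_{\sigma\in\Sy_n}\HH^\bullet\big(C^{\otimes n},C^{\otimes n}\sigma\big)\Big)^{\Sy_n}\ .
\end{equation}
The summand of a conjugacy class is called its \emph{sector}. We denote by $\HH^\bullet_{(k)}(C)$ the sector of the $k$-cycles in $\HH^\bullet(\Sym^kC)$.

A directed quiver has no necklace in the letters $x$. Hence $\p=\Sym(\n)$, and \eqref{eq:Bn} reads $\cB_n=\Sym^nC$. We choose a vertex $v_0$ and consider
\[
u:=\sum_{v\in I}\tr(t_v)\ ,\qquad \bn:=\text{span of the necklaces of $\n$ other than }\tr(t_{v_0})\ ,\qquad\bp:=\Sym(\bn)\ .
\]

\begin{lemma}\label{lem:split}
There is a decomposition of dg Lie algebras $\n=\C u\oplus\bn$, where $u$ is a central cocycle. In particular, $\bp$ is a dg Lie subalgebra of $\p$, and $\p=\C[u]\otimes\bp$.
\end{lemma}

\begin{proof}
The letter $t$ only pairs with $c$, so $u$ is central. It is a cocycle because scalars act trivially by conjugation. The bracket of two necklaces has length one only if one of them has length one and the other one has length two. Since the quiver has no loop, the necklaces of length one in $\n$ are the $\tr(t_v)$, and $\delta$ has no term of length one. The $\tr(t_v)$ are central in $\n$, and the terms of $\delta$ that contain $c$ have length three. So $\tr(t_{v_0})$ appears in no bracket and in no differential.
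\end{proof}

We denote by $\Psi^n\colon\bp\rightsquigarrow\CH^\bullet(\Sym^nC)$ the restriction of $\Psi$ to $\bp$ and to the full subcategory $\cB_n$. Any value of $N$ can be used, for instance $N=0$. The main result is the following one.

\begin{theorem}[Noncommutative formality]\label{thm:main}
Let $C$ be a directed finite dg quiver and let $n\geqslant1$.
\begin{enumerate}
\item The linear part of the $\infty$-morphism $\Psi^n$ restricts to a quasi-isomorphism
\[
\Psi^n_1\ \colon\ \bp_{\leqslant n}=\bigoplus_{k=0}^n\bp_k\ \xrightarrow{\ \sim\ }\ \CH^\bullet(\Sym^nC)\ .
\]
\item The map $\Psi^1_1$ induces $H^\bullet(\bn_1)\cong\HH^\bullet(C)/\C$. For $k\geqslant2$, the map $\Psi^k_1$ followed by the projection onto the sector of the $k$-cycles induces $H^\bullet(\n_k)\cong\HH^\bullet_{(k)}(C)$.
\item For $n\geqslant2$ and $\sigma\in H^\bullet(\n_2)\cong\HH^\bullet_{(2)}(C)$, the class $\Psi^n_1(\sigma)$ is the sum of a class in the sector of the identity and of the class $\sum_{i<j}\sigma^{(ij)}$ in the sector of the transpositions. Here $\sigma^{(ij)}$ is $\sigma$ on the factors $i,j$ and the unit on the other ones.
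\end{enumerate}
\end{theorem}

\begin{proof}
The proof is a computation on a small resolution of $C^{\otimes n}$, which is given in Appendix~\ref{app}.
\end{proof}

In particular, the Gerstenhaber bracket of $\HH^\bullet(\Sym^nC)$ is given by the necklace bracket on classes of weights $k$ and $l$ with $k,l,k+l-1\leqslant n$.

\begin{corollary}\label{cor:exist}
Any pre-Calabi--Yau structure $\pi$ on a dg category with a full exceptional collection induces a deformation over $\C[[\hbar]]$ of all its symmetric powers. For $n\geqslant2$, its first order class has component $\sum_{i<j}[\pi_2]^{(ij)}$ in the sector of the transpositions, and it is non-zero as soon as $[\pi_2]\neq0$.
\end{corollary}

\begin{proof}
By Section~\ref{subsec:exc}, we can assume that the category is a directed dg quiver. We restrict the deformation of Corollary~\ref{cor:quant} to $\cB_n$ and apply Theorem~\ref{thm:main}.
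\end{proof}

\subsection{Classification of deformations}

\begin{definition}[Positive category]
We say that $C$ is \emph{positive} when $\HH^j(C)=0$ for $j<0$, when $\HH^0(C)=\C$, and when $\HH^j_{(k)}(C)=0$ for $k\geqslant2$ and $j<2k-2$.
\end{definition}

\begin{theorem}\label{thm:class}
Let $C$ be a positive directed finite dg quiver.
\begin{enumerate}
\item The map $H^j(\bp)\to\HH^j(\Sym^nC)$ is bijective for $j\leqslant n$. For $n\geqslant3$, the $\infty$-morphism $\Psi^n$ induces an isomorphism
\[
\Def(\bp)\cong\Def(\Sym^nC)\ .
\]
\item Let $n\geqslant3$. A class in $H^2(\n)$ is the first order term of a formal pre-Calabi--Yau structure over $\C[[\hbar]]$ if and only if its image in $\HH^2(\Sym^nC)$ is the first order term of a deformation over $\C[[\hbar]]$.
\item If $\HH^1(C)=0$, then $\Def(\n)\cong\Def(\Sym^nC)$ for any $n\geqslant2$.
\end{enumerate}
\end{theorem}

\begin{proof}
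(1) By Theorem~\ref{thm:main}~(2), the cohomology of $\bn_1$ lies in degrees at least $1$ and that of $\n_k$ in degrees at least $2k-2\geqslant k$, for $k\geqslant2$. Since $H^\bullet(\bp)=\Sym(H^\bullet(\bn))$, the cohomology of $\bp_k$ lies in degrees at least $k$. So the inclusion $\bp_{\leqslant n}\subset\bp$ is bijective on $H^j$ for $j\leqslant n$, and Theorem~\ref{thm:main}~(1) gives the first claim. For $n\geqslant3$, this range contains the degrees $1$, $2$, and $3$.

\smallskip
(2) By Lemma~\ref{lem:split}, the dg Lie algebras $\n$ and $\bn$ have the same elements of degree $2$. A formal structure gives a deformation by applying $\Psi^n$. Conversely, the map $H^2(\bp)\to\HH^2(\Sym^nC)$ is bijective and the map on $H^3$ is injective. So any deformation over $\C[[\hbar]]$ lifts, order by order and up to gauge, to a Maurer--Cartan element of $\bp$, whose first order class is the given one. For degree reasons, this element lies in $\Sym^{\geqslant1}(\bn)$. The Leibniz rule shows that $\Sym^{\geqslant2}(\bn)$ is a dg Lie ideal of $\Sym^{\geqslant1}(\bn)$, with quotient $\bn$. The image in this quotient is the required formal structure.

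\smallskip
(3) Now $H^\bullet(\bn)$ lies in degrees at least $2$, so its products lie in degrees at least $4$. The same bound holds for $H^\bullet(\n_k)$ when $k\geqslant3$. Thus $H^j(\bn)=H^j(\bp)=H^j(\bp_{\leqslant2})$ for $j=1,2,3$. By Theorem~\ref{thm:main}~(1), the composite $\bn\subset\bp\rightsquigarrow\CH^\bullet(\Sym^nC)$ is bijective in these degrees for $n\geqslant2$. Finally, $\Def(\n)=\Def(\bn)$ by Lemma~\ref{lem:split}.
\end{proof}

\section{Hilbert schemes of points}\label{sec:hilb}

We conclude with the case of projective varieties, where the positivity condition always holds in dimension at least two.

\subsection{Rational surfaces}

\begin{lemma}\label{lem:pos}
Let $X$ be a connected smooth projective variety of dimension $m\geqslant2$ with a full exceptional collection, and let $C$ be a directed dg quiver with $\Perf(C)\simeq\Db(X)$. Then $C$ is positive. For $m=2$, we have $\HH^2_{(2)}(C)\cong H^0(X,\omega_X^{-1})$.
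\end{lemma}

\begin{proof}
By Morita invariance, the summand of a permutation $\sigma\in\Sy_k$ in \eqref{eq:sectors} is $\Ext^\bullet_{X^k\times X^k}(\cO_\Delta,\cO_{\Gamma_\sigma})$, where $\Delta$ is the diagonal and $\Gamma_\sigma$ is the graph of $\sigma$. For $k=1$, it vanishes in negative degrees and is $\C$ in degree $0$. For a $k$-cycle, the ideal of $\Delta$ cuts out in $\Gamma_\sigma\cong X^k$ the small diagonal, which has codimension $m(k-1)$. Since $\Gamma_\sigma$ is smooth, the local $\Ext$ sheaves vanish in degrees less than $m(k-1)$, and $m(k-1)\geqslant2k-2$. For $m=k=2$, the first non-zero one is the determinant $\omega_X^{-1}$ of the normal bundle of the diagonal, on which the transposition acts by $(-1)^2=1$; see also \cite{BFK23}.
\end{proof}

Every smooth projective rational surface $S$ has a full exceptional collection \cite{Orl92}. The derived McKay correspondence \cite{BKR01,Hai01} identifies the $n$th symmetric power of $\Db(S)$ with $\Db(\Hilb^nS)$.

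\begin{theorem}\label{thm:hilb}
Let $S$ be a smooth projective rational surface, and let $\n$ and $\bp$ be the dg Lie algebras associated to a full exceptional collection on $S$.
\begin{enumerate}
\item For $n\geqslant3$, the deformation functor of $\Db(\Hilb^nS)$ is isomorphic to $\Def(\bp)$. In particular, it does not depend on $n$.
\item If $H^0(S,T_S)=0$, then for any $n\geqslant2$ it is isomorphic to the functor $\Def(\n)$ of formal pre-Calabi--Yau structures on $\Db(S)$.
\item Any section $s\in H^0(S,\omega_S^{-1})$ is the class $[\pi_2]$ of a pre-Calabi--Yau structure. It thus gives a deformation of $\Db(\Hilb^nS)$ over $\C[[\hbar]]$, for all $n$ at once, which is non-trivial for $n\geqslant2$ and $s\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\HH^1(S)=H^0(S,T_S)\oplus H^1(S,\cO_S)$, and the second summand vanishes. So (1) and (2) follow from Lemma~\ref{lem:pos} and Theorem~\ref{thm:class}. For (3), we represent $s$ by a cocycle $\pi_2\in\n_2$ and solve the equations of Definition~\ref{def:pcy} by induction on $k$. The obstruction to the existence of $\pi_k$ lies in $H^3(\n_k)$, which vanishes for $k\geqslant3$ by positivity. We conclude with Corollary~\ref{cor:exist}.
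\end{proof}

Deformations of the variety $\Hilb^nS$ attached to an anticanonical section were constructed in \cite{Hit12} by means of Poisson geometry. Points (1) and (2) describe all the deformations of its derived category, including the noncommutative ones, to all orders.

\subsection{Localisations}

\begin{corollary}\label{cor:affine}
Let $U$ be an affine open subset of a smooth projective rational surface $S$, let $s\in H^0(S,\omega_S^{-1})$, and let $n\geqslant2$. The algebra $\cO(U)^{\otimes n}\rtimes\Sy_n$ admits a flat associative deformation over $\C[[\hbar]]$ whose first order class has component $\sum_{i<j}s|_U^{(ij)}$ in the sector of the transpositions.
\end{corollary}

\begin{proof}
The stack $[U^n/\Sy_n]$ is open in $[S^n/\Sy_n]$, so the restriction of perfect complexes is a localisation up to direct summands. By \cite{Kel03}, it induces an $\infty$-morphism between the Hochschild complexes. In cohomology, this map is the restriction to $U$, which respects the sectors. We apply it to the deformation of Theorem~\ref{thm:hilb}~(3). For an algebra concentrated in degree $0$, a Maurer--Cartan element of the Hochschild complex is a flat associative deformation.
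\end{proof}

For $U=\C^2$ and $s|_U=\partial_x\wedge\partial_y$, the class $\sum_{i<j}s|_U^{(ij)}$ is the one that defines the rational Cherednik algebra \cite{EG02}. Corollary~\ref{cor:affine} integrates a first order deformation with this twisted component for any affine complement of an anticanonical divisor in a rational surface.

\appendix

\section{Proof of the formality theorem}\label{app}

We prove Theorem~\ref{thm:main} by evaluating the cochains $\Psi^n_1(P)$ on a small resolution of $\Lambda:=C^{\otimes n}$. The tensor factors of $\Lambda$ are called \emph{strands}.

\subsection{A small resolution}
Let $\Bc=\bigoplus_{j\geqslant0}\Bc_j$ be the reduced bar resolution of the diagonal bimodule of $C$, in which the $j$ bar entries are non-empty paths. It is finite dimensional. Its differential is $D=b+d$, where $b$ lowers $j$ by one and $d$ preserves it. We consider the quotient
\[
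K:=\Bc\big/\big(\Bc_{\geqslant2}\oplus b(\Bc_2)\big)\ .
\]
Since the underlying graded category of $C$ is free, $K$ is the free bimodule on generators $e_v$ of degree $0$ and $[x_\alpha]$ of degree $|\alpha|-1$. The kernel $\Bc_{\geqslant2}\oplus b(\Bc_2)$ is acyclic for $b$. Being finite dimensional, it is acyclic for $D$ too. So $K$ is a resolution of the diagonal bimodule.

\begin{lemma}\label{lem:kappa}
The projection $\Bc\to K$ has a section $\kappa$, which is a morphism of dg bimodules, such that $\kappa(e_v)=e_v$ and $\kappa([x_\alpha])\in[x_\alpha]+\Bc_{\geqslant2}$.
\end{lemma}

\begin{proof}
We order the arrows first by the length of the longest path between their two ends, and then by decreasing degree. The differential of $[x_\alpha]$ in $K$ only involves the $e_v$ and smaller arrows. Suppose that $\kappa$ is defined on those. Then $\kappa(D[x_\alpha])-D[x_\alpha]$ is a cycle in the kernel of the projection, so it equals $D(y+bz)$ with $y\in\Bc_{\geqslant2}$ and $z\in\Bc_2$. Since $D(bz)=-D(dz)$, we can set $\kappa([x_\alpha]):=[x_\alpha]+y-dz$.
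\end{proof}

The composite of $\kappa^{\otimes n}$ with the shuffle map is an $\Sy_n$-equivariant morphism of semi-free resolutions from $K^{\otimes n}$ to the bar resolution of $\Lambda$. We restrict cochains to $\Lambda$, pull them back along this morphism, and average over $\Sy_n$. By \eqref{eq:sectors}, this gives a quasi-isomorphism
\[
\rho_n\ \colon\ \CH^\bullet(\Sym^nC)\xrightarrow{\ \sim\ }\cK_n:=\Hom_{\Lambda\text{-}\Lambda}\big(K^{\otimes n},\Lambda\rtimes\Sy_n\big)^{\Sy_n}\ .
\]

A morphism of bimodules is determined by its values on the tensors $g_1\otimes\cdots\otimes g_n$ of generators of $K$. Let $\cL\in\cD$ be the sum of the objects of entries of all the legs. The legs $t_v$ and $\xi_\alpha$ have the opposite directions and the opposite degrees of the generators $e_v$ and $[x_\alpha]$. Using $\Lambda\rtimes\Sy_n=\cB_n$ and the duality of $\cD$, we get an $\Sy_n$-equivariant isomorphism of graded vector spaces
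\[
\Hom_{\Lambda\text{-}\Lambda}\big(K^{\otimes n},\Lambda\rtimes\Sy_n\big)\cong\big(\cO\otimes\cL^{\otimes n}\big)^\inv\ .
\]
Taking $\Sy_n$-invariants, we identify the graded vector spaces
\begin{equation}\label{eq:ident}
\cK_n\cong\big(\cO\otimes\Sym^n\cL\big)^\inv=\p_n\ .
\end{equation}
We will not need to compare their differentials. Under \eqref{eq:ident}, a product of necklaces of weights $k_1,\dots,k_l$ lies in the sector of the permutations of cycle type $(k_1,\dots,k_l)$. The product of $\p$ is the symmetrised tensor product of cochains. The element $u$ is the \emph{unit cochain}, given by $e_v\mapsto\mathrm{id}_v$ and $[x_\alpha]\mapsto0$.

For $P\in\p_k$, we define the \emph{contraction} $\chi(P)\in\cK_k$ as follows. On $g_1\otimes\cdots\otimes g_k$, we put on the $i$th strand the matrix $x_\alpha$ if $g_i=[x_\alpha]$ and the matrix $-c_v$ if $g_i=e_v$. We then pair the $k$ legs of $P$ with these $k$ matrices in all possible ways. This pairing is the duality used in \eqref{eq:ident}. So for any product $P$ of necklaces, we have
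\begin{equation}\label{eq:chi}
\chi(P)=\pm\,k!\,P\ .
\end{equation}

\subsection{Triangularity}

\begin{proposition}\label{prop:tri}
For $0\leqslant k\leqslant n$ and $P\in\bp_k$, we have
\[
\rho_n\Psi^n_1(P)\ \equiv\ \binom nk\,u^{n-k}\chi(P)\qquad\text{modulo }\ u^{n-k+1}\p_{k-1}\ ,
\]
where $\p_{-1}:=0$.
\end{proposition}

\begin{proof}
By construction, $\Psi^n_1(P)=\sum_q\frac1{q!}U_{q+1}(\delta,\dots,\delta,P)^\gamma$, and the operator $U_{q+1}(\delta,\dots,\delta,P)$ has exactly $k-q$ arguments by (K1).

Let us evaluate this cochain on the image of $g_1\otimes\cdots\otimes g_n$ in the bar resolution of $\Lambda$. We expand the shuffles, the insertions of $\gamma$, and the sum $\gamma=\sum_i\gamma^{(i)}$ over the strands. In each resulting term, every argument of the operator is either a bar entry of some $\kappa(g_i)$ or some $\gamma^{(i)}$. It is thus supported on a single strand. We call a strand \emph{active} in this term when it supports at least one argument. There are at most $k-q$ active strands.

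If the $i$th strand is not active, then $g_i=e_v$ for some $v$, since all the terms of $\kappa([x_\alpha])$ have bar entries. The operator only acts on the factors $\cA$. So the term is the identity of $V_v$ on this strand, tensored with a morphism on the other strands which does not depend on $v$. Hence the sum of the terms with a given set $J$ of active strands is the tensor product of a cochain on the strands of $J$ with the unit cochain on each other strand. After averaging, it lies in $u^{n-|J|}\p_{|J|}$. For $|J|\leqslant k-1$, this space is contained in $u^{n-k+1}\p_{k-1}$.

It remains to treat the terms with $|J|=k$. They have $q=0$, and each active strand supports exactly one argument. If $g_i=[x_\alpha]$, this argument is $x_\alpha$, since the other terms of $\kappa([x_\alpha])$ have at least two bar entries by Lemma~\ref{lem:kappa}. If $g_i=e_v$, it is $\gamma^{(i)}=-c_v$. The shuffles and the insertions of $\gamma$ produce each of the $k!$ orderings of these arguments once, with its Koszul sign. The Hochschild--Kostant--Rosenberg cochain $U_1(P)$ is $\frac1{k!}$ times the pairing of the legs of $P$ with its arguments, and it is graded symmetric in the suspended arguments. So these terms add up to $\chi(P)$ on the strands of $J$, tensored with unit cochains. The sum over the $\binom nk$ subsets $J$ gives the result.
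\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) We choose a basis of $\bp$ made up of products of necklaces. By Lemma~\ref{lem:split}, the elements $u^{n-k}P$, for $P$ a basis element of weight $k\leqslant n$, form a basis of $\p_n$. Those with $k\leqslant j$ span $u^{n-j}\p_j$. By Proposition~\ref{prop:tri} and \eqref{eq:chi}, the matrix of the chain map
\[
\rho_n\Psi^n_1\ \colon\ \bp_{\leqslant n}\longrightarrow\cK_n
\]
in these bases is triangular with respect to the weight, with non-zero diagonal entries. So this map is an isomorphism of complexes. Since $\rho_n$ is a quasi-isomorphism, so is $\Psi^n_1$ on $\bp_{\leqslant n}$.

\smallskip
(2) For $n=1$, we have $\bp_{\leqslant1}=\C\oplus\bn_1$, and $1$ is sent to the unit. This gives the first claim. Let now $k\geqslant2$. The projection of $\cK_k$ onto the sector of the $k$-cycles is a chain map. It kills $u\,\p_{k-1}$, whose permutations have a fixed point. By Proposition~\ref{prop:tri} with $n=k$, the composite of $\rho_k\Psi^k_1$ with this projection is equal to $\chi$ on $\n_k$. It is a chain map, and it is a bijection onto this sector by \eqref{eq:ident} and \eqref{eq:chi}.

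\smallskip
(3) For $P\in\n_2$, the error term of Proposition~\ref{prop:tri} lies in $u^{n-1}\p_1$, which is contained in the sector of the identity. The leading term is $\sum_{i<j}\chi(P)^{(ij)}$.
\end{proof}

\end{document}
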